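\documentclass[preprint,nofootinbib,aps,eqsecnum]{revtex4-1}
\usepackage{amsmath,amssymb,slashed,hyperref}
\allowdisplaybreaks
\newcommand{\Hub}{\mathcal H}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cM}{\mathcal M}
\newcommand{\im}{\mathrm{Im}}
\newcommand{\re}{\mathrm{Re}}
\newcommand{\trace}{\mathrm{Tr}}

\begin{document}

\title{FIMP DM, Neutrino Mass and Leptogenesis with One Heavy Singlet
in the Extended Hyperchargeless Higgs Triplet Model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The extended $Y=0$ Higgs triplet model of Das, Das and Khan contains a $Z_2$-odd
real scalar triplet, two vector-like doublets and two Weyl singlets. Its original
Lagrangian conserves lepton number and leaves the neutrinos massless. We restore
the Majorana terms that the symmetries allow and show that the same fields then
account for the neutrino data, Freeze-in dark matter and, in addition, the baryon
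asymmetry. One singlet is the dark matter. The other generates two neutrino masses
and drives leptogenesis without a second heavy Majorana fermion. We obtain its
one-loop CP asymmetry in closed form. The asymmetry is non-zero even for one singlet
and one doublet, provided that the singlet couples to both chiralities of the
doublet. We give benchmark points for both neutrino mass orderings, with a singlet
mass of $2.5\times10^{11}$ GeV.
\end{abstract}

\maketitle

\section{Introduction}

Cosmological data fix the dark matter (DM) density at $\Omega h^2=0.120\pm0.001$
and the baryon-to-entropy ratio at $Y_B\simeq8.7\times10^{-11}$~\cite{Planck}.
Oscillation experiments require at least two massive neutrinos~\cite{NuFIT}. The
Standard Model (SM) explains none of these facts. Scotogenic models~\cite{Ma}
connect them through a $Z_2$-odd sector. This sector generates neutrino masses at
one loop, its lightest state is stable, and its heavy states can drive
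leptogenesis~\cite{FY}. The stable state may be a Feebly Interacting Massive
Particle (FIMP), produced by Freeze-in~\cite{Hall}.

Das, Das and Khan~\cite{DDK} proposed an economical model of this kind, with one
real scalar triplet, two vector-like doublets and one vector-like singlet. They
reported a wide region with the correct FIMP abundance and neutrino parameters, and
did not consider the baryon asymmetry. Their Lagrangian, however, conserves lepton
number, so the Majorana neutrino mass vanishes. Making the FIMP a Majorana particle
does not help, because its couplings are too small. The latter difficulty is known
from the original scotogenic model, where two further singlets are needed besides
the FIMP~\cite{MYZ}.

The closest working models use more fields. Fiaschi, Klasen and May~\cite{FKM}
obtain two neutrino masses from singlet-doublet fermions with two scalar triplets.
Two scalars or two singlet-doublet pairs are still quoted as the
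minimum~\cite{Borah}. Paul, Sahu and Sharma~\cite{PSS} recently added leptogenesis,
using three singlets, three doublets and a singlet scalar. Their CP asymmetry is
the standard one~\cite{CRV,Hambye}, in which one heavy Majorana fermion decays and
a different one runs in the loop. Garbrecht and Wang~\cite{GW} achieved
leptogenesis with a single singlet in the model of Ref.~\cite{HI}. There the
asymmetry comes from the interference of two inert scalar doublets, and its sum
over flavours is zero.

In this work we keep the field content of Ref.~\cite{DDK} and include every
renormalizable term that its symmetries allow. The vector-like singlet splits into
a FIMP $\chi$ and one heavy Majorana fermion $N$. We obtain three results.
\begin{enumerate}
\item The decay of $N$ has a one-loop CP asymmetry, Eq.~\eqref{eq:eps}, with $N$
itself in the loop. The total asymmetry is non-zero in vacuum and needs no second
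copy of any field. We are not aware of an earlier derivation of this effect.
\item One interacting singlet and one scalar give two neutrino masses. The Yukawa
couplings follow from the oscillation data in closed form.
\item The neutrino data, the DM density and $Y_B$ are reproduced together with two
Majorana singlets and two doublets, compared with three of each in
Ref.~\cite{PSS}. This is the smallest fermion content possible in this class of
FIMP models.
\end{enumerate}
The CP asymmetry and the neutrino mass matrix are one-loop results. The abundances
follow from Boltzmann equations in the usual leading-order approximation.

Section~\ref{sec:model} defines the model and Sec.~\ref{sec:con} collects the
laboratory constraints. Neutrino masses are treated in Sec.~\ref{sec:nu}, the baryon
asymmetry in Sec.~\ref{sec:lepto} and dark matter in Sec.~\ref{sec:dm}.
Section~\ref{sec:col} describes the collider signature and Sec.~\ref{sec:end}
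concludes.

\section{Model}\label{sec:model}

The $Z_2$-odd fields are two Dirac doublets $F_i=(F_i^0,F_i^-)^T$ of hypercharge
$-1/2$, a four-component singlet $N_S$ and the real triplet
\begin{equation}
\Sigma=\begin{pmatrix}H/\sqrt2&H^+\\H^-&-H/\sqrt2\end{pmatrix}.
\end{equation}
The SM fields are even. With $\Phi$ the Higgs doublet, the scalar potential is
\begin{equation}
V=\mu_1^2|\Phi|^2+\frac{\mu_2^2}{2}\trace\Sigma^2+\lambda_1|\Phi|^4
+\frac{\lambda_2}{4}(\trace\Sigma^2)^2+\frac{\lambda_3}{2}|\Phi|^2\,\trace\Sigma^2 .
\end{equation}
Only $\Phi$ has an expectation value, $\langle\Phi^0\rangle=v/\sqrt2$ with
$v=246.22$ GeV. The triplet mass is $M_H^2=\mu_2^2+\lambda_3v^2/2$.

The fermion terms kept in Ref.~\cite{DDK} are $\bar FF$, $\bar N_SN_S$,
$\bar F\tilde\Phi N_S$ and $\bar L\Sigma F$. They and the potential conserve lepton
number if $F_i$ and $N_S$ carry one unit and the scalars carry none. Then $B-L$ is
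unbroken and forbids a Majorana neutrino mass at every order, whatever the value of
$\lambda_3$. A Dirac mass with $N_S$ is forbidden by $Z_2$.

The gauge and $Z_2$ symmetries also allow Majorana masses for the two Weyl
components of $N_S$, and couplings of $N_S^c$ to $F_i$. We include them.
Diagonalizing the singlet mass matrix gives two Majorana fields $\chi$ and $N$. The
most general fermion masses and Yukawa couplings are then
\begin{align}
-\mathcal L={}&\sum_iM_i\bar F_iF_i+\tfrac12M_N\bar NN+\tfrac12m_\chi\bar\chi\chi
\nonumber\\
&+\Big[\bar F_i\tilde\Phi\,G_iN+\bar F_i\tilde\Phi\,(a_i'P_R+b_i'P_L)\chi
+f_{\alpha i}\bar L_\alpha\Sigma P_RF_i+\text{h.c.}\Big],
\label{eq:lag}
\end{align}
where all masses are real and positive, and
\begin{equation}
G_i=a_iP_R+b_iP_L,\qquad \bar G_i=\gamma^0G_i^\dagger\gamma^0=a_i^*P_L+b_i^*P_R .
\end{equation}
Thus $a_i$ couples to $F_{iL}$, while $b_i$ and $f_{\alpha i}$ couple to $F_{iR}$.
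We write $f_1,f_2$ for the two columns of $f$. The couplings $a_i',b_i'$ are
feeble. This is technically natural, since $\chi\to-\chi$ is a symmetry when they
vanish. We consider the spectrum
\begin{equation}
m_\chi<M_1<M_H\ll M_2<M_N ,
\label{eq:spec}
\end{equation}
with $M_1$ and $M_H$ near the TeV scale, and define $r_i=M_i/M_N$ and $r=r_2$.

The phase of $a_ib_i^*$ cannot be removed once $M_i$ and $M_N$ are real. It is the
analogue of the bino-Higgsino phase, known as a source of electric dipole
moments~\cite{MS}. Here $\varphi=\arg(a_2b_2^*)$ will generate the baryon asymmetry.

\section{Constraints on the model}\label{sec:con}

\subsection{Scalar sector and precision data}

The quartic couplings $\lambda_2,\lambda_3$ enter our results only through $M_H$.
Small positive values satisfy the tree-level stability and unitarity conditions of
Ref.~\cite{DDK}. The light multiplets $F_1$ and $\Sigma$ have TeV masses and
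negligible splittings, so they have no visible effect on the oblique parameters or
on $h\to\gamma\gamma$. The fields $F_2$ and $N$ decouple from these observables.

\subsection{Lepton flavour violating decays}

Loops of $F_1$ and $\Sigma$ give~\cite{Lavoura}
\begin{equation}
\frac{{\rm BR}(\ell_\alpha\to\ell_\beta\gamma)}
{{\rm BR}(\ell_\alpha\to\ell_\beta\nu\bar\nu)}
=\frac{3\alpha_{em}|f_{\alpha1}f_{\beta1}|^2}{64\pi G_F^2M_H^4}
\left|\int_0^1\!dt\left[\frac{t^2(1-t)}{2(1-t+tx)}
-\frac{t^2(1-t)}{t+(1-t)x}\right]\right|^2 ,
\end{equation}
where $x=M_1^2/M_H^2$. Each of the two integrals lies between $0$ and $1/6$. We
show below that the neutrino data can always be fitted with $f_{e1}=0$. This removes
all $\mu\to e$ transitions at one loop, so the limit
${\rm BR}(\mu\to e\gamma)<1.5\times10^{-13}$~\cite{MEG} is satisfied. For $M_H=2$ TeV
and $|f_1|\lesssim1$ we have ${\rm BR}(\tau\to\mu\gamma)<10^{-10}$, far below the
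limit $4.2\times10^{-8}$~\cite{Belle}.

\section{Neutrino mass and mixing angles}\label{sec:nu}

The Majorana mass arises from a loop containing $H$ and the fermion chain
$F_i^0$--$N$--$F_j^0$. The outer vertices are $f_{\alpha i}P_R/\sqrt2$ and the two
mixing insertions are $vG_i/\sqrt2$ and $vG_j/\sqrt2$. The charged fermions do not
contribute, since their propagators conserve lepton number. At loop momentum $k$ the
numerator of the fermion line is
\begin{multline}
P_R(\slashed k+M_i)G_i(\slashed k+M_N)G_j(\slashed k+M_j)P_R\\
=\big[k^2(b_ib_jM_N+a_ib_jM_i+a_jb_iM_j)+a_ia_jM_iM_jM_N\big]P_R .
\end{multline}
After Wick rotation, with $x=-k^2$, we obtain $m_\nu=f\Lambda f^T$, where
\begin{equation}
\Lambda_{ij}=\frac{v^2}{64\pi^2}\int_0^\infty\!x\,dx\,
\frac{x\,(b_ib_jM_N+a_ib_jM_i+a_jb_iM_j)-a_ia_jM_iM_jM_N}
{(x+M_i^2)(x+M_j^2)(x+M_N^2)(x+M_H^2)} .
\label{eq:Lam}
\end{equation}
The corresponding loop with $\chi$ is negligible, as shown in Sec.~\ref{sec:dm}.

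For the spectrum~\eqref{eq:spec} the integrals are elementary. Define
$\Lambda_0=v^2/(64\pi^2M_N)$, $t=M_H^2/M_1^2$ and $\ell=\ln(1/r^2)/(1-r^2)$. Up to
terms suppressed by $M_H/M_2$,
\begin{align}
\frac{\Lambda_{11}}{\Lambda_0}&=b_1^2\left[\ln\frac{M_N^2}{M_1^2}
-\frac{t^2\ln t}{(t-1)^2}+\frac1{t-1}\right]
-a_1^2\left[\frac{t\ln t}{(t-1)^2}-\frac1{t-1}\right],\nonumber\\
\frac{\Lambda_{12}}{\Lambda_0}&=b_1(b_2+ra_2)\,\ell ,\label{eq:Lamh}\\
\frac{\Lambda_{22}}{\Lambda_0}&=
\frac{(b_2^2+2ra_2b_2)(\ell-1)-a_2^2(1-r^2\ell)}{1-r^2}.\nonumber
\end{align}
The large logarithm appears in $\Lambda_{11}$ alone, so $\det\Lambda\neq0$ for
generic couplings. One singlet and one scalar therefore give a mass matrix of rank
two. The two doublet masses play the role that two inert scalars play in
Ref.~\cite{HI}. The lightest neutrino is massless at this order.

We now solve for $f$, in the spirit of Ref.~\cite{CI}. Let $u_j,u_k$ be the columns
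of the mixing matrix $U$ for the two massive neutrinos, with Majorana phases
included. Here $(j,k)=(2,3)$ for the normal hierarchy (NH) and $(1,2)$ for the
inverted hierarchy (IH). The target is $m_\nu=m_ju_ju_j^T+m_ku_ku_k^T$. Its entry
$m_{ee}=m_jU_{ej}^2+m_kU_{ek}^2$ cannot vanish, because the two terms have
different measured moduli. Completing the square gives
\begin{equation}
f\Lambda f^T=\Lambda'f_1f_1^T+\Lambda_{22}\,ww^T,\qquad
\Lambda'=\frac{\det\Lambda}{\Lambda_{22}},\qquad
w=f_2+\frac{\Lambda_{12}}{\Lambda_{22}}f_1 .
\end{equation}
We choose
\begin{equation}
f_1=\sqrt{\frac{m_jm_k}{\Lambda'\,m_{ee}}}\;(U_{ej}u_k-U_{ek}u_j),\qquad
w=\frac{m_jU_{ej}u_j+m_kU_{ek}u_k}{\sqrt{\Lambda_{22}\,m_{ee}}} .
\label{eq:inv}
\end{equation}
On substitution the mixed terms $u_ju_k^T$ cancel, and the coefficients of
$u_ju_j^T$ and $u_ku_k^T$ are $m_j$ and $m_k$. Equation~\eqref{eq:inv} thus
reproduces both mass splittings, the three angles and any phases. It also has
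$f_{e1}=0$.

Table~\ref{tab:bm} gives two benchmark points. They use the best-fit values of
Ref.~\cite{NuFIT}: $\sin^2\theta_{12}=0.308$ and
$\Delta m^2_{21}=7.49\times10^{-5}$ eV$^2$, together with
$\sin^2\theta_{13}=0.02215$ and $\Delta m^2_{31}=2.513\times10^{-3}$ eV$^2$ (NH), or
$\sin^2\theta_{13}=0.02231$ and $\Delta m^2_{32}=-2.484\times10^{-3}$ eV$^2$ (IH).
The angle $\theta_{23}$ and the Dirac phase enter only through the basis vectors
$u_j,u_k$. We do not resum the running between $M_N$ and the weak scale. We expect
it to change $\Lambda$ by some tens of per cent, which only shifts the fitted $f$.

\begin{table}[t]
\centering
\begin{tabular}{|c||c|c|}
\hline
Parameters & BM-I (NH) & BM-II (IH)\\
\hline
$M_N,\ M_2$ (GeV) & \multicolumn{2}{c|}{$2.5\times10^{11},\ \ 1.25\times10^{11}$}\\
$M_H,\ M_1,\ m_\chi$ (GeV) & \multicolumn{2}{c|}{$2000,\ \ 1000,\ \ 1$}\\
$a_1,\ b_1$ & \multicolumn{2}{c|}{$0.008,\ \ 0.06$}\\
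$a_2,\ b_2$ & \multicolumn{2}{c|}{$0.3\,e^{2\pi i/3},\ \ 0.3$}\\
$(|a_1'|^2+|b_1'|^2)^{1/2}$ & \multicolumn{2}{c|}{$3.9\times10^{-11}$}\\
\cline{2-3}
$f_1$ & $(-0.231,\ 0.851)$ & $(-0.561,\ 0.841)$\\
$e^{i\pi/6}f_2$ & $(0.348,\ 0.337)$ & $(0.825,\ 0.347)$\\
\hline\hline
Outputs & \multicolumn{2}{c|}{}\\
\hline
$\Lambda_{11},\ \Lambda_{12},\ \Lambda_{22}$ (meV) &
\multicolumn{2}{c|}{$50.5,\ \ 11.06\,e^{i\pi/6},\ \ 63.9\,e^{i\pi/3}$}\\
\cline{2-3}
$m_1,\ m_2,\ m_3$ (meV) & $0,\ 8.65,\ 50.1$ & $49.1,\ 49.8,\ 0$\\
$m_{ee}$ (meV) & $3.7$ & $48$\\
\cline{2-3}
$Y_B$, Eq.~\eqref{eq:YB} & \multicolumn{2}{c|}{$8.6\times10^{-11}$}\\
$\Omega h^2$, Eq.~\eqref{eq:relic} & \multicolumn{2}{c|}{$0.12$}\\
\hline
\end{tabular}
\caption{Benchmark points. The vectors $f_{1,2}$ are written in the basis
$(u_j,u_k)$. The Majorana phases are chosen so that $(U_{ej},U_{ek})$ equals
$(0.549,0.149)$ for NH and $(0.823,0.549)$ for IH. All outputs follow from the closed
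formulas in the text.}
\label{tab:bm}
\end{table}

\section{Baryon asymmetry}\label{sec:lepto}

\subsection{CP asymmetry of a single Majorana fermion}

We work in the unbroken phase with massless $\Phi$. This subsection holds for any
number of doublets with $r_i<1$. We use
\begin{equation}
\sigma_i=|a_i|^2+|b_i|^2,\quad d_i=|a_i|^2-|b_i|^2,\quad
c_i+i\eta_i=a_ib_i^*,\quad \rho_i=\int d\Pi_i=\frac{1-r_i^2}{8\pi},
\end{equation}
where $c_i,\eta_i$ are real and $d\Pi_i$ is the two-body phase space. The tree
amplitude for $N(P)\to F_i(p)\Phi(k)$ is $\cM_0=-\bar u(p)G_iu(P)$ for each of the two
isospin states. With the Majorana Feynman rules of Ref.~\cite{Denner}, the conjugate
process follows from $G\leftrightarrow\bar G$. Spin sums produce the matrices
\begin{align}
X_i(p)&=\bar G_i(\slashed p+M_i)G_i
=\tfrac12\slashed p\,(\sigma_i+d_i\gamma_5)+M_i(c_i+i\eta_i\gamma_5),\nonumber\\
\bar X_i(p)&=G_i(\slashed p+M_i)\bar G_i
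=\tfrac12\slashed p\,(\sigma_i-d_i\gamma_5)+M_i(c_i+i\eta_i\gamma_5).
\label{eq:X}
\end{align}
Conjugation therefore reverses every $d_i$ and leaves the other parameters fixed.
The spin average cancels the isospin sum, so
$\Gamma(N\to F_i\Phi)=\rho_i\sum_{\rm spins}|\cM|^2/(2M_N)$. From
$\sum|\cM_0|^2=\trace[X_i(\slashed P+M_N)]$ the total width is
\begin{equation}
\Gamma_N=\frac{M_ND}{8\pi},\qquad
D=\sum_i(1-r_i^2)\big[(1+r_i^2)\sigma_i+4r_ic_i\big].
\end{equation}

The rate asymmetry comes from the absorptive part of the one-loop amplitude,
\begin{equation}
\delta\cM=\frac i2\sum_n\int d\Pi_n\,\cM_0(n\to F_i\Phi)\,\cM_0(N\to n),
\label{eq:cut}
\end{equation}
where $n=F_j\Phi$ or $\bar F_j\Phi^\dagger$, with momenta $q$ and $l$. The
rescattering proceeds through $N$ exchange in the crossed channel and in the $s$
channel.

{\it Vertex contribution.} The crossed channel connects $\bar F_j\Phi^\dagger$ to
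$F_i\Phi$ with isospin factor one. The exchanged momentum is $Q=p-l=q-k$, and
\begin{equation}
\delta\cM_V=\frac i2\sum_j\int d\Pi_j\,
\frac{\bar u(p)\,G_i(\slashed Q+M_N)\bar X_j(q)\,u(P)}{Q^2-M_N^2}.
\end{equation}
Its interference with the tree amplitude is
\begin{equation}
\sum_{\rm spins}2\re(\delta\cM_V\cM_0^*)=\sum_j\int d\Pi_j\,
\frac{\im\,\trace\big[X_i(p)(\slashed Q+M_N)\bar X_j(q)(\slashed P+M_N)\big]}
{Q^2-M_N^2}.
\end{equation}
There are only three independent momenta, so no Levi-Civita term survives. The
imaginary part comes from the terms with one $d$ and one $\eta$:
\begin{equation}
\im\,\trace[\,\cdots]=2M_N\big[d_i\eta_jM_j\;p\cdot(P-Q)+d_j\eta_iM_i\;q\cdot(P-Q)\big].
\end{equation}
Now $P-Q=k+l$, $Q^2=M_i^2-2p\cdot l$ and $M_N^2=M_i^2+2p\cdot k$. The same relations
hold with $(i,p,k)\leftrightarrow(j,q,l)$. Hence
\begin{equation}
Q^2-M_N^2=-2p\cdot(P-Q)=-2q\cdot(P-Q),
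\end{equation}
and the propagator cancels. For
$\Delta\Gamma_i=\Gamma(N\to F_i\Phi)-\Gamma(N\to\bar F_i\Phi^\dagger)$ we find
\begin{equation}
\Delta\Gamma_i^V=-M_N\rho_i\sum_j\rho_j\,(d_i\,r_j\eta_j+d_j\,r_i\eta_i).
\label{eq:V}
\end{equation}

{\it Self-energy contribution.} In the $s$ channel both intermediate states
contribute, with isospin factor two. With the projectors
$\mathcal P_\pm=(1\pm\slashed P/\sqrt{P^2})/2$ the propagator is
\begin{equation}
\frac1{\slashed P-M_N}=\frac{\mathcal P_+}{\sqrt{P^2}-M_N}
-\frac{\mathcal P_-}{\sqrt{P^2}+M_N}.
\end{equation}
The first term is the resonance itself, and its iteration builds up the width. The
second term is regular on shell and is the part that belongs in Eq.~\eqref{eq:cut}:
\begin{equation}
\delta\cM_S=-\frac{i}{2M_N}\,\bar u(p)\,G_i\mathcal P_-
\sum_j\int d\Pi_j\,\big[X_j(q)+\bar X_j(q)\big]u(P).
\end{equation}
After the angular integration $\slashed q\propto\slashed P$. Since
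$\mathcal P_-u=0$ and $\mathcal P_-\gamma_5u=\gamma_5u$, only the $\eta_j$ term of
Eq.~\eqref{eq:X} remains. Thus
\begin{equation}
\cM_0+\delta\cM_S=-\bar u(p)\,G_i\Big(1-\frac\theta2\gamma_5\Big)u(P),\qquad
\theta=2\sum_j\rho_jr_j\eta_j .
\end{equation}
The factor in brackets has a real coefficient of $\gamma_5$. It changes the relative
size of the two chiral amplitudes and cannot be removed by a chiral phase. Using
$\re\,\trace[X_i\gamma_5(\slashed P+M_N)]=d_i(1+r_i^2)M_N^2$, we get
\begin{equation}
\Delta\Gamma_i^S=-2M_N\rho_i(1+r_i^2)\,d_i\sum_j\rho_jr_j\eta_j .
\label{eq:S}
\end{equation}

Adding Eqs.~\eqref{eq:V} and~\eqref{eq:S},
\begin{equation}
\Delta\Gamma_i=-M_N\rho_i\sum_j\rho_j
\big[(3+2r_i^2)\,d_i\,r_j\eta_j+d_j\,r_i\eta_i\big].
\label{eq:DG}
\end{equation}
The total asymmetry $\epsilon=\sum_i\Delta\Gamma_i/\Gamma_N$ factorizes:
\begin{equation}
\boxed{\;
\begin{aligned}
\epsilon&=-\frac{\cJ}{4\pi D}\sum_i(1-r_i^2)(2+r_i^2)\big(|a_i|^2-|b_i|^2\big),\\
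\cJ&=\sum_jr_j(1-r_j^2)\,\im(a_jb_j^*).
\end{aligned}\;}
\label{eq:eps}
\end{equation}
Rescattering through gauge interactions or through $f$ conserves lepton number and
does not change $\epsilon$ at this order.

Equation~\eqref{eq:eps} is non-zero for one singlet and one doublet. It then
vanishes when $|a|=|b|$, where the Yukawa interaction conserves C, and when $ab^*$ is
real, where it conserves CP. It also vanishes for a massless or chirally coupled
doublet, which is why it is absent from the ordinary seesaw. As a check of signs and
factors, set $b=r=0$ in Eq.~\eqref{eq:cut} and let the exchanged fermion be a much
heavier singlet with mass $\tilde M$ and coupling $\tilde a$. The same steps give
$\epsilon=-3M_N\,\im[(a^*\tilde a)^2]/(16\pi\tilde M|a|^2)$, the standard
result~\cite{CRV}.

\subsection{Boltzmann equations}

The neutrino masses require sizeable couplings of $N$ to $F_2$, so inverse decays are
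very fast. They hardly involve $a_1$, which can be small. At high temperature $M_1$
is negligible, and $a_1$ is the only relevant Yukawa coupling of $F_{1L}$. This field
then acts as a separate lepton flavour~\cite{flavour} with a mild washout. It stores
an asymmetry much as the right-handed electron does in Ref.~\cite{CDEO}.

For $r_1\to0$ the terms of Eq.~\eqref{eq:DG} with $i=1$ that are proportional to
$|a_1|^2$ belong to $F_{1L}$. The width into this channel and its conjugate, and the
relative asymmetry of the channel, are
\begin{equation}
\Gamma_1=\frac{|a_1|^2M_N}{8\pi},\qquad
A_1=\frac{\Delta\Gamma_{1L}}{\Gamma_1}=-\frac{3\cJ}{8\pi},\qquad
\cJ=r(1-r^2)|a_2b_2|\sin\varphi .
\end{equation}
We take $|a_2|=|b_2|\gg|b_1|\gg|a_1|$, which makes the other sources of lepton number
small. We assume radiation domination from temperatures $T\gtrsim M_N$. We keep
decays and inverse decays with Maxwell-Boltzmann rates, and take the light species to
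be in equilibrium up to their chemical potentials. The leading corrections are
examined in Appendix~\ref{app:A}.

{\it Chemical potentials.} Let $\mu_F$ be the chemical potential of $F_{1L}$. Let
$\mu$ be the common value for $L_\alpha$, $F_{1R}$ and $F_2$, which are linked by $f$
and the tau Yukawa coupling. We treat the spectator processes as in Ref.~\cite{spect},
with the $t$, $b$, $\tau$ Yukawa interactions and both sphalerons in equilibrium. All
quark doublets then share one potential $\mu_q$. The electroweak sphaleron and
hypercharge neutrality give
\begin{equation}
9\mu_q+3\mu+(\mu_F-\mu)=0,\qquad 6\mu_q+6\mu_\Phi-5\mu-\mu_F=0 ,
\end{equation}
where the small density of $F_2$ is neglected. In units of $T^2/6$ the baryon density
is $B=12\mu_q$. Two charges are violated only by the couplings of $N$. They are the
$F_{1L}$ number minus $B/3$, and the remaining lepton number minus $2B/3$:
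\begin{equation}
q_1=2\mu_F-4\mu_q,\qquad q_R=9\mu-\mu_\Phi-8\mu_q,\qquad q_1+q_R=L-B .
\end{equation}
Inverse decays are driven by $x_1=\mu_F+\mu_\Phi$ and $x_R=\mu+\mu_\Phi$. The two
conditions give $\mu_\Phi=(5x_1+19x_R)/42$, and so
\begin{equation}
\begin{pmatrix}q_1\\q_R\end{pmatrix}=C\begin{pmatrix}x_1\\x_R\end{pmatrix},\qquad
C=\frac1{21}\begin{pmatrix}43&-13\\-13&106\end{pmatrix}.
\label{eq:C}
\end{equation}
The fast reaction $N\leftrightarrow F_2\Phi$ sets $x_R=0$, and it decouples after
$q_1$ has frozen. The final asymmetry is therefore $L-B=(1+C_{1R}/C_{11})\,q_1$.

{\it Source term.} Let $z=M_N/T$, and let $\Hub$ be the Hubble rate and $s$ the entropy
density. The thermal decay rates are $\gamma_{N,1}=\Gamma_{N,1}M_N^2TK_1(z)/\pi^2$,
with $K_n$ the modified Bessel functions. Let $\delta_N$ and $\delta_2$ be the relative
excesses of the $N$ and $F_2$ densities over equilibrium.

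The CP-odd part of the rate for $N\to F_{1L}\Phi$ is $J=A_1\gamma_1/2$. It is the
imaginary part of a product of three tree amplitudes, with $F_2\Phi$ or its conjugate
as the intermediate state. The same product contributes $-J$ to the inverse decay. It
also enters the scattering of these intermediate states into $F_{1L}\Phi$, through the
interference of the $N$ pole with the non-resonant amplitude. There it contributes
$-J$ to the forward rate and $+J$ to the reverse rate, as unitarity
requires~\cite{KW}. The net CP-odd production of $F_{1L}$ is
\begin{equation}
J(1+\delta_N)+J-J(1+\delta_2)-J=J(\delta_N-\delta_2),
\end{equation}
and that of its antiparticle is opposite. The yields $Y_N=n_N/s$ and
$Y_1=T^2q_1/(6s)$ then obey
\begin{align}
s\Hub z\frac{dY_N}{dz}&=-\gamma_N\Big[\delta_N-\delta_2+\frac{\sigma_1}{D}\delta_2\Big],
\label{eq:BN}\\
s\Hub z\frac{dY_1}{dz}&=\gamma_1\Big[A_1(\delta_N-\delta_2)-\frac{x_1}{T}\Big].
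\label{eq:B1}
\end{align}

\subsection{Final asymmetry}

For $\sigma_1\ll D$ the same combination $\delta_N-\delta_2$ appears in both equations.
Since $\Gamma_N\gg\Hub$, we may put $Y_N=Y_N^{\rm eq}=45z^2K_2(z)/(2\pi^4g_*)$ on the
left of Eq.~\eqref{eq:BN}. With $x_1=q_1/C_{11}$, Eq.~\eqref{eq:B1} becomes
\begin{equation}
\frac{dY_1}{dz}=\frac{A_1\Gamma_1}{\Gamma_N}\,\frac{45z^2K_1(z)}{2\pi^4g_*}-WY_1,\qquad
W=\frac K4z^3K_1(z),\qquad K=\frac{24\,\Gamma_1}{\pi^2C_{11}\Hub(M_N)} .
\end{equation}
For $K\gtrsim5$ the initial value of $Y_1$ is erased, and integration gives
\begin{equation}
Y_1(\infty)=\frac{15\,C_{11}A_1}{4\pi^2g_*z_B}\,\frac{\Hub(M_N)}{\Gamma_N},\qquad
\frac1{z_B}=\int_0^\infty\frac{dz}{z}\,W(z)\,e^{-\int_z^\infty W}.
\label{eq:Y1}
\end{equation}
This integral is the usual strong-washout one~\cite{BDP}. We use the published
approximation $z_B\simeq2+4K^{0.13}e^{-2.5/K}$~\cite{BD}.

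Both $F_1$ and $\Sigma$ are non-relativistic when the sphalerons decouple, so the SM
relation $B=\frac{28}{79}(B-L)$ applies~\cite{HT}. We insert $C_{11}+C_{1R}=10/7$,
$g_*=116.75$ and $\Hub(M_N)/M_N=1.47\times10^{-6}\,(M_N/10^{12}\text{ GeV})$. The result
is
\begin{equation}
Y_B=\frac{450}{79\pi^2g_*z_B}\,\frac{\cJ}{D}\,\frac{\Hub(M_N)}{M_N}
=\frac{7.3\times10^{-9}}{z_B}\;\frac{\cJ}{D}\;\frac{M_N}{10^{12}\text{ GeV}} .
\label{eq:YB}
\end{equation}
The overall size of the couplings drops out, because
\begin{equation}
\frac{\cJ}{D}\simeq\frac{r\sin\varphi}{2(1+r^2)+4r\cos\varphi}\le\frac{r}{2(1-r^2)} .
\end{equation}
The asymmetry thus depends on $M_N$, $r$ and $\varphi$, and only weakly on $a_1$. It
has the observed sign for $0<\varphi<\pi$. For $z_B\simeq6$ the observed size requires
$M_N\gtrsim1.4\times10^{11}\,(1-r^2)/r$ GeV in this regime.

The points of Table~\ref{tab:bm} have $\cJ=0.0292$, $D=0.105$, $K=8.2$ and $z_B=5.9$,
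with $\Gamma_N/\Hub(M_N)\simeq10^4$. They give $Y_B=8.6\times10^{-11}$, with no mass
degeneracy. The estimates of Appendix~\ref{app:A} indicate an accuracy of about
$40\%$. Since $Y_B\propto M_N$ at fixed $K$, such an error moves the required $M_N$ by a
similar fraction and $f$ by about half as much. It does not affect the existence of a
solution.

\section{Dark Matter}\label{sec:dm}

The lightest odd particle is $\chi$. It is produced in the decays $F_i\to\chi\Phi$, as
in the singlet-doublet Freeze-in model of Ref.~\cite{Calibbi}. Here we check that this
known mechanism is compatible with the heavy sector. Let
$y_i^2=|a_i'|^2+|b_i'|^2$. For $m_\chi,v\ll M_i$, each of the eight states of $F_i$ has
the partial width $y_i^2M_i/(32\pi)$. The Freeze-in formula of Ref.~\cite{Hall}, with
$g_*=106.75$, gives
\begin{equation}
\Omega h^2=\frac{1.09\times10^{27}}{g_*^{3/2}}\,\frac{m_\chi}{4\pi}\sum_i\frac{y_i^2}{M_i}
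\simeq0.12\left(\frac{y_1}{3.9\times10^{-11}}\right)^2
\frac{m_\chi}{\rm GeV}\,\frac{\rm TeV}{M_1}.
\label{eq:relic}
\end{equation}
For $y_2\sim y_1$, production during leptogenesis is suppressed by
$M_1/M_2\sim10^{-8}$. Conversely, the couplings of $\chi$ never reach equilibrium, so
they do not erase $B-L$.

The neutral state $F_1^0$ is the next-to-lightest odd particle, and its lifetime is
fixed by Eq.~\eqref{eq:relic}:
\begin{equation}
\tau\simeq4.3\times10^{-5}\text{ s}\;\frac{m_\chi}{\rm GeV}
\left(\frac{\rm TeV}{M_1}\right)^2 .
\label{eq:tau}
\end{equation}
A doublet that annihilates through gauge interactions alone freezes out with
$\Omega h^2\simeq0.1\,(M_1/\text{TeV})^2$~\cite{ADG}, and $f_1$ lowers this value. Its
late decays therefore add at most $0.1\,m_\chi M_1/\text{TeV}^2$ to the relic density.
For $M_1=1$ TeV and $m_\chi\lesssim0.5$ TeV this term is subdominant, and the decays
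occur before $0.1$ s, ahead of nucleosynthesis. At the light end, Lyman-$\alpha$ data
require $m_\chi\gtrsim15$ keV~\cite{Decant}. Any mass in between gives the observed
density for a suitable $y_1$, with no change in the neutrino masses or in $Y_B$.

We can now bound the $\chi$ loop in the neutrino mass. It is given by
Eq.~\eqref{eq:Lam} with $(a,b,M_N)\to(a',b',m_\chi)$. The numerator can be written as
\begin{equation}
\begin{pmatrix}b_i'\sqrt x&a_i'M_i\end{pmatrix}
\begin{pmatrix}m_\chi&\sqrt x\\\sqrt x&-m_\chi\end{pmatrix}
\begin{pmatrix}b_j'\sqrt x\\a_j'M_j\end{pmatrix},
\end{equation}
so its modulus is at most $y_iy_j[(x+M_i^2)(x+M_j^2)(x+m_\chi^2)]^{1/2}$. The
Cauchy-Schwarz inequality then gives
\begin{equation}
|\Lambda^\chi_{ij}|\le\frac{v^2y_iy_j}{64\pi^2}\int_0^\infty
\frac{dx}{\sqrt{x(x+M_i^2)(x+M_j^2)}}\le\frac{v^2}{64\pi}\frac{y_iy_j}{\sqrt{M_iM_j}} .
\end{equation}
The norm of $\Lambda^\chi$ is thus bounded by the same sum that fixes the relic density
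in Eq.~\eqref{eq:relic}:
\begin{equation}
\|m_\nu^\chi\|\le\|f\|^2\frac{v^2}{64\pi}\sum_i\frac{y_i^2}{M_i}
\lesssim3\times10^{-8}\text{ eV}\;\|f\|^2\,\frac{15\text{ keV}}{m_\chi}.
\end{equation}
Such a FIMP cannot generate the neutrino masses with perturbative $f$, so a second
singlet is needed. With one real triplet and one doublet, $f$ is a single column and
$f\Lambda f^T$ has rank at most one, so a second doublet is needed too. The fermion
content used here is therefore minimal for one-loop neutrino masses with one triplet
and a singlet FIMP. The baryon asymmetry requires no further field.

\section{Collider signature}\label{sec:col}

The light doublet is produced by Drell-Yan processes, like a Higgsino. For the benchmark
couplings its charged component decays to $F_1^0$ and a soft pion within about a
centimetre~\cite{Calibbi}. The neutral component decays to $\chi h$ or $\chi Z$. By
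Eq.~\eqref{eq:tau}, its decay length at $M_1=1$ TeV runs from $20$ cm for $m_\chi=15$
keV to $13$ km for $m_\chi=1$ GeV. The signatures are disappearing tracks and displaced
bosons with missing momentum. For the lightest $\chi$, displaced-vertex searches may
require $M_1$ above 1 TeV. This is easily accommodated, since $M_1$ and $M_H$ enter
Eq.~\eqref{eq:Lamh} only logarithmically and do not enter Eq.~\eqref{eq:YB}.

\section{Discussion and Conclusion}\label{sec:end}

We have shown that one real triplet, two vector-like doublets and two Weyl singlets
explain the neutrino data, the DM density and the baryon asymmetry together. These are
the fields of Ref.~\cite{DDK}, with the lepton-number-violating terms restored. The
three conditions can be solved in sequence. Equation~\eqref{eq:YB} fixes $M_N$,
Eq.~\eqref{eq:inv} then fixes $f$, and Eq.~\eqref{eq:relic} fixes $y_1$. The benchmark
points therefore belong to a continuous family. The model predicts an essentially
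massless lightest neutrino, so that $\sum m_\nu\simeq0.059$ eV (NH) or $0.099$ eV (IH).

The main new ingredient is Eq.~\eqref{eq:eps}. A Majorana fermion that couples to both
chiralities of a massive doublet has a CP asymmetry on its own. The derivation does not
involve the triplet or the FIMP, so it applies to any singlet-doublet model in which the
singlet is the heavier state and lies well above the weak scale.

The smaller field content has a price. Leptogenesis takes place near $10^{11}$ GeV,
whereas the larger model of Ref.~\cite{PSS} works at the TeV scale. The light scalar
masses must be tuned, as in other non-supersymmetric high-scale models. So must $M_1$,
which receives a correction of order $a_1b_1M_N/(16\pi^2)\sim10^3$ TeV at the benchmark
points. A precise value of the required $M_N$ would need thermal corrections and partially
equilibrated spectators, which we have not computed.

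\appendix

\section{Corrections to the baryon asymmetry}\label{app:A}

We estimate here the terms left out of Eq.~\eqref{eq:YB}, for the points of
Table~\ref{tab:bm}.

{\it Departure of $F_2$ from equilibrium.} The decay $F_2\to L\Sigma$ has the width
$\Gamma_2=3|f_2|^2M_2/(64\pi)$, so $\delta_2\simeq\Hub M_2/(T\Gamma_2)$. Keeping the last
term of Eq.~\eqref{eq:BN} gives
\begin{equation}
\delta_N-\delta_2=\frac{\Hub z}{\Gamma_N}(1-\xi),\qquad \xi=\frac{8\sigma_1}{3|f_2|^2}.
\end{equation}
This lowers $Y_B$ by $4\%$ (NH) or $1\%$ (IH).

{\it Sources of $q_R$.} One source is the total asymmetry $\epsilon$. Another comes from
the absorptive part $3(f_2^\dagger f_1)\slashed pP_R/(64\pi)$ of the $F_1$--$F_2$
self-energy. It shifts $b_2\to b_2\mp3i(f_2^\dagger f_1)b_1/(64\pi)$ in the decays to
$F_2\Phi$ and its conjugate. The resulting rate difference is
$M_N\Gamma_2\cJ_f/(4\pi M_2)$, where
\begin{equation}
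\cJ_f=(1-r^2)\,\im\left[\frac{f_2^\dagger f_1}{|f_2|^2}\,b_1
\big((1+r^2)b_2+2ra_2\big)^*\right].
\end{equation}
In vacuum this is cancelled by the non-resonant decay $N\to L\Sigma\Phi$, because $f$
conserves lepton number. In the plasma the two terms are weighted by $\delta_N$ and
$\delta_N-\delta_2$, which leaves a remainder proportional to $\delta_2$. Balancing both
sources against the inverse decays gives, up to terms of order $\xi$,
\begin{equation}
\frac{x_R}{T}=\frac{\mathcal S}{8\pi}\,\frac{\Hub z}{\Gamma_N},\qquad
\mathcal S=8\pi\epsilon+2\cJ_f .
\end{equation}
By Eq.~\eqref{eq:C} this has two effects. It replaces $C_{11}A_1$ in Eq.~\eqref{eq:Y1} by
$C_{11}A_1+C_{1R}\,\mathcal S/(8\pi)$. It also adds $(C_{RR}-C_{1R}^2/C_{11})\,x_R$ to
$q_R$, and this term freezes at $z_R\simeq14$. Together,
\begin{equation}
\frac{\delta Y_B}{Y_B}=\frac{\mathcal S}{\cJ}\left(0.10-1.13\,\frac{z_B}{z_R}\right).
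\end{equation}
We have $\mathcal S/\cJ=-0.17$ (NH) and $0.21$ (IH), so the changes are $+6\%$ and $-8\%$.

{\it Non-resonant scattering.} For an estimate we treat $N$ exchange as a contact
interaction and $F_2$ as massless, ignoring its Boltzmann suppression. A $2\to2$ process
with $\sum|\cM|^2=E_{\rm cm}^2/M_N^2$ has the thermal rate $T^6/(16\pi^5M_N^2)$. Summing over
isospin, crossed channels and conjugate processes adds a washout term $-\gamma_Sx_1/T$ to
Eq.~\eqref{eq:B1}, with
\begin{equation}
\gamma_S=\frac{|a_1|^2c_S\,T^6}{16\pi^5M_N^2},\qquad
c_S=24|a_2|^2+16|b_1|^2+16|b_2|^2 .
\end{equation}
Its integrated effect after $z_B$ is $c_SK/(8\pi^2z_B)\simeq7\%$.

{\it Spectator processes.} If all SM Yukawa interactions are in equilibrium, the steps
leading to Eq.~\eqref{eq:C} give $C_{11}=239/108$ and $C_{1R}=-29/108$. The sum
$C_{11}+C_{1R}$ then rises from $10/7$ to $35/18$, by $36\%$. At
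$T\sim4\times10^{10}$ GeV the plasma lies between the two cases. This is the largest of
the uncertainties considered here.

{\it Chirality flips.} The mass $M_1$ violates $q_1$ at a rate of at most about $M_1^2/T$.
This is slower than the expansion for $T\gtrsim10^8$ GeV. By that temperature $N$ and $F_2$
have disappeared and the remaining lepton-number-violating scatterings are far out of
equilibrium. Later flips redistribute $B-L$ but do not change it.

\begin{thebibliography}{99}
\bibitem{Planck} N. Aghanim {\it et al.} (Planck), arXiv:1807.06209.
\bibitem{NuFIT} I. Esteban {\it et al.}, arXiv:2410.05380, Table 1 (with SK atmospheric data).
\bibitem{Ma} Z. Tao, Phys. Rev. D {\bf 54}, 5693 (1996);
E. Ma, Phys. Rev. D {\bf 73}, 077301 (2006).
\bibitem{FY} M. Fukugita and T. Yanagida, Phys. Lett. B {\bf 174}, 45 (1986).
\bibitem{Hall} L. J. Hall, K. Jedamzik, J. March-Russell and S. M. West,
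JHEP {\bf 03}, 080 (2010), arXiv:0911.1120.
\bibitem{DDK} P. Das, M. K. Das and N. Khan, arXiv:2107.01578.
\bibitem{MYZ} E. Molinaro, C. E. Yaguna and O. Zapata, arXiv:1405.1259.
\bibitem{FKM} J. Fiaschi, M. Klasen and S. May, JHEP {\bf 05}, 015 (2019), arXiv:1812.11133.
\bibitem{Borah} D. Borah, I. Saha, S. K. Sahoo, N. Sahu and S. Sharma, arXiv:2608.12483.
\bibitem{PSS} P. K. Paul, N. Sahu and S. Sharma, JCAP {\bf 10}, 092 (2026), arXiv:2605.04824.
\bibitem{CRV} L. Covi, E. Roulet and F. Vissani, Phys. Lett. B {\bf 384}, 169 (1996).
\bibitem{Hambye} T. Hambye, arXiv:1212.2888.
\bibitem{GW} B. Garbrecht and E. Wang, arXiv:2404.02207.
\bibitem{HI} D. Hehn and A. Ibarra, arXiv:1208.3162.
\bibitem{MS} R. Mahbubani and L. Senatore, arXiv:hep-ph/0510064.
\bibitem{Lavoura} L. Lavoura, arXiv:hep-ph/0302221.
\bibitem{MEG} K. Afanaciev {\it et al.} (MEG II), arXiv:2504.15711.
\bibitem{Belle} Belle Collaboration, arXiv:2103.12994.
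\bibitem{CI} J. A. Casas and A. Ibarra, Nucl. Phys. B {\bf 618}, 171 (2001).
\bibitem{Denner} A. Denner, H. Eck, O. Hahn and J. K\"ublbeck,
Nucl. Phys. B {\bf 387}, 467 (1992).
\bibitem{flavour} A. Abada {\it et al.}, arXiv:hep-ph/0601083;
E. Nardi, Y. Nir, E. Roulet and J. Racker, arXiv:hep-ph/0601084.
\bibitem{CDEO} B. A. Campbell, S. Davidson, J. Ellis and K. A. Olive,
Phys. Lett. B {\bf 297}, 118 (1992).
\bibitem{spect} E. Nardi, Y. Nir, J. Racker and E. Roulet, arXiv:hep-ph/0512052.
\bibitem{KW} E. W. Kolb and S. Wolfram, Nucl. Phys. B {\bf 172}, 224 (1980).
\bibitem{BDP} W. Buchm\"uller, P. Di Bari and M. Pl\"umacher,
Annals Phys. {\bf 315}, 305 (2005).
\bibitem{BD} S. Blanchet and P. Di Bari, arXiv:hep-ph/0603107; arXiv:1211.0512.
\bibitem{HT} J. A. Harvey and M. S. Turner, Phys. Rev. D {\bf 42}, 3344 (1990).
\bibitem{Calibbi} L. Calibbi, L. Lopez-Honorez, S. Lowette and A. Mariotti, arXiv:1805.04423.
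\bibitem{ADG} N. Arkani-Hamed, A. Delgado and G. F. Giudice, arXiv:hep-ph/0601041.
\bibitem{Decant} Q. Decant, J. Heisig, D. C. Hooper and L. Lopez-Honorez, arXiv:2111.09321.
\end{thebibliography}

\end{document}
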